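\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dvol}{dvol}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Conf}{Conf}

\newcommand{\lp}{\langle}
\newcommand{\rp}{\rangle}
\newcommand{\lv}{\lvert}
\newcommand{\rv}{\rvert}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mV}{\mathcal{V}}
\newcommand{\bR}{\mathbb{R}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title{Conformal Jacobi fields and sharp Sobolev inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{sharp Sobolev inequality, GJMS operator, $\sigma_2$-curvature, Jacobi field}
\subjclass[2020]{Primary 53C18; Secondary 46E35}
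\begin{abstract}
 Case used an argument of Frank and Lieb to classify the local minimizers of the higher-order Sobolev quotients and of the $\sigma_2$-quotient on the sphere. We give a simpler proof of both classifications. Subtracting a conformal Jacobi field from each Frank--Lieb test function removes the critical exponent and the Lagrange multiplier from the second variation. For the GJMS operators, what remains has a sign because these operators are increasing functions of $-\Delta$, so neither their commutators nor their eigenvalues need to be computed. For the $\sigma_2$-curvature, the sign comes from an integration by parts.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

Let $(S^n,g_0)$ be the unit sphere in $\bR^{n+1}$ and let $\omega_n$ be its volume. For an integer $1\leq k<\frac n2$, the GJMS operator~\cite{Branson1995,GJMS1992} of order $2k$ and its energy are
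\begin{equation}
 \label{eqn:gjms}
 L_{2k} := \prod_{j=1}^k\left(-\Delta+\frac{(n-2j)(n+2j-2)}{4}\right), \qquad \mE_{2k}(u) := \int_{S^n} u\,L_{2k}u .
\end{equation}
The sharp Sobolev inequality of order $k$ asserts that constants minimize $\mE_{2k}$ among functions with a given $L^{\frac{2n}{n-2k}}$-norm. Beckner~\cite{Beckner1993} derived it from Lieb's sharp Hardy--Littlewood--Sobolev inequality~\cite{Lieb1983}. Frank and Lieb~\cite{FrankLieb2012b,FrankLieb2012a} later found a way to identify the extremals from the second variation, with no use of rearrangements.

There is a fully nonlinear analogue in dimensions $n\geq5$. Write $P=\frac{1}{n-2}\bigl(\Ric-\frac{R}{2(n-1)}g\bigr)$ for the Schouten tensor of a metric $g$, and set $\sigma_1:=\tr_gP$ and $\sigma_2:=\frac12(\sigma_1^2-\lv P\rv^2)$. For positive $u\in C^\infty(S^n)$, define
\begin{equation}
 \label{eqn:sigma2-energy}
 \mE_{\sigma_2}(u) := \left(\frac{n-4}{4}\right)^3\int_{S^n}\sigma_2^{g}\,\dvol_{g}, \qquad g=u^{\frac{8}{n-4}}g_0 .
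\end{equation}
Constants minimize $\mE_{\sigma_2}$ among those $u$ for which $g$ has a given volume and positive scalar curvature~\cite{GeWang2013,GuanWang2004}.

Case~\cite{Case2021} adapted the Frank--Lieb argument to classify the local minimizers of both problems. The purpose of this note is to give a simpler proof of his two theorems. To state them, set
\[ \mV_p := \left\{ u\in C^\infty(S^n) : u>0,\ \int_{S^n}u^p=\omega_n \right\} . \]
Local minimizers are taken in the $C^\infty$-topology, so they include the local minimizers in any coarser topology.

\begin{thm}
 \label{thm:gjms}
 Let $1\leq k<\frac n2$ and $p=\frac{2n}{n-2k}$. Every local minimizer of $\mE_{2k}\colon\mV_p\to\bR$ has the form
 \[ u(\zeta) = \left(\frac{1+\xi\cdot\zeta}{(1-\lv\xi\rv^2)^{1/2}}\right)^{-\frac{n-2k}{2}} \]
 for some $\xi$ in the open unit ball $B^{n+1}\subset\bR^{n+1}$.
\end{thm}

\begin{thm}
 \label{thm:sigma2}
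 Let $n\geq5$ and $p=\frac{4n}{n-4}$. Every local minimizer of $\mE_{\sigma_2}\colon\mV_p\to\bR$ has the form
 \[ u(\zeta) = \left(\frac{1+\xi\cdot\zeta}{(1-\lv\xi\rv^2)^{1/2}}\right)^{-\frac{n-4}{4}} \]
 for some $\xi\in B^{n+1}$.
\end{thm}

These are Theorems~1.1 and~1.2 of~\cite{Case2021}. For the second we use the dimensions and exponents of~\cite[Section~4]{Case2021}; see also Remark~\ref{rk:operator}. Case assumes there that the scalar curvature is positive. This is an open condition, so his statement is contained in Theorem~\ref{thm:sigma2}.

The Frank--Lieb argument first moves the center of mass of $u^p$ to the origin. It then sums the second variations in the directions $x^iu$, where $x^0,\dotsc,x^n$ are the coordinate functions. The hard step is to show that this sum is negative unless $u$ is constant. The sum is a difference of two terms which cancel exactly on constants, and the earlier proofs evaluate it explicitly. Frank and Lieb~\cite{FrankLieb2012b} compute the eigenvalues of two integral kernels with the Funk--Hecke formula. Case~\cite{Case2021,Case2026} proves the identity
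\[ \sum_{i=0}^n x^i[L_{2k},x^i]=k(n+2k-2)L_{2k-2} , \]
and a trilinear analogue for $\sigma_2$, in the Fefferman--Graham ambient space. Yan~\cite{Yan2023}, whose proof is the most elementary one we know, obtains this identity from the explicit spectrum of the operators. Hang and Wang~\cite{HangWang2022} bypass the existence of extremals and the centering by a subcritical approximation, but keep the eigenvalue computation.

We do not evaluate the sum. Let $X_i:=\nabla x^i$, the gradient being taken with respect to $g_0$. By conformal invariance, $X_iu-\frac npx^iu$ is a Jacobi field; that is, it lies in the kernel of the second variation. We may therefore trade one of the two copies of $x^iu$ for $X_iu$. Since
\begin{equation}
 \label{eqn:cancel}
 \sum_{i=0}^n x^iX_i=\frac12\nabla\sum_{i=0}^n(x^i)^2=0 ,
\end{equation}
every term of order zero then drops out of the sum, including the term that comes from the constraint. What is left is the \emph{mixed Hessian}
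\[ \mM_\mE(u) := \sum_{i=0}^n \mE''(u)(x^iu,X_iu) , \]
where primes denote derivatives in the vector space $C^\infty(S^n)$. Thus $\mM_\mE(u)\geq0$ at a centered local minimizer of any conformally invariant functional $\mE$; see Proposition~\ref{prop:jacobi}. The next two results supply the opposite sign.

\begin{thm}
 \label{thm:monotone}
 Let $F\colon[0,\infty)\to\bR$ be strictly increasing and of at most polynomial growth. Then
 \[ \sum_{i=0}^n\int_{S^n}(X_iu)\,F(-\Delta)(x^iu)\leq0 \]
 for every $u\in C^\infty(S^n)$, and the inequality is strict unless $u$ is constant.
\end{thm}

\begin{thm}
 \label{thm:mixed-sigma2}
 Let $n\geq5$ and $a=\frac{n-4}{4}$. Given $w\in C^\infty(S^n)$, set $u=e^{aw}$ and $g=e^{2w}g_0$. Then
 \[ \mM_{\mE_{\sigma_2}}(u) = -4a^3\int_{S^n}\left[(n-3)\sigma_1\lv\nabla w\rv^2+2P(\nabla w,\nabla w)\right]\dvol_g , \]
 where all quantities on the right are computed with respect to $g$.
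\end{thm}

Theorem~\ref{thm:monotone} involves neither conformal invariance nor a critical exponent. Accordingly, the only properties of $L_{2k}$ that enter the proof of Theorem~\ref{thm:gjms} are its conformal covariance and its monotonicity as a function of $-\Delta$.

Several ingredients are borrowed. The centering is due to Hersch~\cite{Hersch1970}, and we prove it with the conformal barycenter of Douady and Earle~\cite{DouadyEarle1986}. The test functions $x^iu$ are those of Frank and Lieb. Summing second variations over the fields $X_i$ goes back to Lawson and Simons~\cite{LawsonSimons1973}, and Wei, Yan and Ye~\cite{WeiYanYe2026} recently combined $x^iu$ with $X_iu-\frac npx^iu$ in a constrained second-order problem. The product rule~\eqref{eqn:product} below is also the starting point of the spectrum generating method of Branson, \'Olafsson and \O rsted~\cite{BOO1996}. To our knowledge, the reduction to $\mM_\mE$ and the use of monotonicity in place of an exact formula are new.

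As in~\cite{Case2021}, the theorems concern local minimizers, and we do not address existence. Other methods classify all positive critical points: moving planes or spheres~\cite{ChenLiOu2006,LiLi2003,Li2004} and, for $\sigma_2$, the Obata-type argument of Viaclovsky~\cite{Viaclovsky2000}. The last of these is also short. It relies on the second Newton tensor, the equality case of Newton's inequality, and the classification of Einstein metrics conformal to $g_0$, none of which is needed here.

Section~\ref{sec:facts} collects standard facts about the conformal sphere. Section~\ref{sec:mixed} contains the proofs of Theorems~\ref{thm:monotone} and~\ref{thm:mixed-sigma2}. Section~\ref{sec:argument} carries out the second variation argument and proves Theorems~\ref{thm:gjms} and~\ref{thm:sigma2}.

\section{Some facts about the conformal sphere}
\label{sec:facts}

Unless another metric is indicated, derivatives and integrals refer to $g_0$. The coordinate functions satisfy
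\begin{equation}
 \label{eqn:coordinates}
 \nabla^2x^i=-x^ig_0, \qquad \sum_{i=0}^n dx^i\otimes dx^i=g_0 .
\end{equation}
Hence $X_i$ is a conformal vector field with divergence $\Delta x^i=-nx^i$. Note that $X_iu$ is the $i$-th Euclidean component of $\nabla u$.

The Jacobian determinants of the elements $\Phi$ of the M\"obius group $\Conf(S^n)$ are exactly the functions
\begin{equation}
 \label{eqn:jacobian}
 \lv J_\Phi\rv(\zeta)=\left(\frac{1+\xi\cdot\zeta}{(1-\lv\xi\rv^2)^{1/2}}\right)^{-n}, \qquad \xi\in B^{n+1} .
\end{equation}
For fixed $p>1$, this group acts on $C^\infty(S^n)$ by the linear homeomorphisms
\[ u\mapsto u_\Phi:=\lv J_\Phi\rv^{1/p}\,(u\circ\Phi) , \]
which preserve positivity and $\int\lv u\rv^p$. If $\Phi_t$ is the flow of $X_i$, then
\begin{equation}
 \label{eqn:generator}
 \left.\frac{d}{dt}\right|_{t=0}\log\lv J_{\Phi_t}\rv=-nx^i, \qquad \left.\frac{d}{dt}\right|_{t=0}u_{\Phi_t}=X_iu-\frac np\,x^iu .
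\end{equation}

A functional $\mE$ is \emph{conformally invariant with exponent $p$} if $\mE(u_\Phi)=\mE(u)$ for all positive $u$ and all $\Phi\in\Conf(S^n)$. The conformal covariance of the GJMS operators~\cite{Branson1995,GJMS1992} says that $\mE_{2k}$ has this property for $p=\frac{2n}{n-2k}$. So does $\mE_{\sigma_2}$ for $p=\frac{4n}{n-4}$, because replacing $u$ by $u_\Phi$ replaces the metric $g$ in~\eqref{eqn:sigma2-energy} by $\Phi^\ast g$.

We also use three standard formulas from Riemannian geometry. If $\hat g=e^{2w}g$, then
\begin{align}
 \label{eqn:schouten} P^{\hat g} & = P^g-\nabla_g^2w+dw\otimes dw-\tfrac12\lv dw\rv_g^2\,g , \\
 \label{eqn:hessian} \nabla_g^2w & = \nabla_{\hat g}^2w+2\,dw\otimes dw-\lv dw\rv_{\hat g}^2\,\hat g .
\end{align}
The third is the contracted Bianchi identity, which says that the Newton tensor $T:=\sigma_1g-P$ is divergence-free. Its trace is $(n-1)\sigma_1$.

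\begin{remark}
 \label{rk:operator}
 This remark only matches our notation with that of~\cite{Case2021}. There $\mE_{\sigma_2}(u)$ is written as $\int u\,L_{\sigma_2}(u,u,u)$, where, with $a=\frac{n-4}{4}$ and $\delta$ the divergence,
 \begin{multline*}
  L_{\sigma_2}(u,u,u)=\frac12\delta\left(\lv\nabla u\rv^2du\right)-\frac a4\left(u\Delta\lv\nabla u\rv^2-\delta\left((\Delta u^2)\,du\right)\right) \\ -\frac{n-1}{4}a^2u\Delta u^2+\frac{n(n-1)}{8}a^3u^3 .
 \end{multline*}
 Substituting $u=e^{aw}$ and using the Bochner formula gives $L_{\sigma_2}(u,u,u)=a^3u^3S$, where
 \begin{multline*}
  S=\frac12\left((\Delta w)^2-\lv\nabla^2w\rv^2\right)+\nabla^2w(\nabla w,\nabla w)+\frac{n-3}{2}\lv\nabla w\rv^2\Delta w \\ +\frac{(n-1)(n-4)}{8}\lv\nabla w\rv^4-\frac{n-1}{2}\Delta w-\frac{(n-1)(n-2)}{4}\lv\nabla w\rv^2+\frac{n(n-1)}{8} .
 \end{multline*}
 Equation~\eqref{eqn:schouten}, with $P^{g_0}=\frac12g_0$, gives $S=e^{4w}\sigma_2^g$ for $g=e^{2w}g_0$. Since $u^4e^{4w}=e^{nw}$, the two definitions agree.
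\end{remark}

\section{The mixed Hessian}
\label{sec:mixed}

We start with the linear inequality. On an eigenfunction, it reduces to the fact that $t-\nu$ and $F(t)-F(\nu)$ have the same sign.

\begin{proof}[Proof of Theorem~\ref{thm:monotone}]
 Write $D:=-\Delta$ and $x=(x^0,\dotsc,x^n)$, and set
 \[ B(u,v):=\sum_{i=0}^n\int_{S^n}(X_iv)\,F(D)(x^iu)=\int_{S^n}\lp\nabla v,F(D)(ux)\rp_{\bR^{n+1}} . \]
 The second expression shows that $B$ is invariant under rotations. Hence the fields $R_{ij}=x^i\partial_j-x^j\partial_i$ are skew with respect to $B$, and so $D=-\sum_{i<j}R_{ij}^2$ satisfies $B(Du,v)=B(u,Dv)$. Distinct eigenspaces of $D$ are therefore $B$-orthogonal. Since the expansion of $u$ in spherical harmonics converges in $C^\infty(S^n)$, it suffices to prove the theorem for an eigenfunction $Y$.

 Let $DY=\mu Y$ and put $\nu:=\mu+n$. By the product rule,
 \begin{equation}
  \label{eqn:product}
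  (D-\nu)(x^iY)=-2X_iY .
 \end{equation}
 By~\eqref{eqn:cancel}, subtracting the constant $F(\nu)$ from $F$ does not change $B(Y,Y)$. Thus
 \[ B(Y,Y)=-\frac12\sum_{i=0}^n\int_{S^n}x^iY\,(D-\nu)\bigl(F(D)-F(\nu)\bigr)(x^iY) . \]
 As $F$ is strictly increasing, the operator $(D-\nu)\bigl(F(D)-F(\nu)\bigr)$ is nonnegative and has the same kernel as $D-\nu$. So $B(Y,Y)\leq0$. In the case of equality, \eqref{eqn:product} gives $X_iY=0$ for all $i$, and $Y$ is constant.
\end{proof}

For $\mE_{\sigma_2}$ we use the usual variational formulas for the $\sigma_2$-curvature (cf.\ \cite{Viaclovsky2000}), which we derive along the way.

\begin{proof}[Proof of Theorem~\ref{thm:mixed-sigma2}]
 In this proof the default metric is $g=u^{2/a}g_0$. Along the path $u_t=(1+t\psi)u$ we have $\dot g=\frac2a\psi g$ at $t=0$. Hence $\dot P=-\frac1a\nabla^2\psi$ by~\eqref{eqn:schouten}, and, since $n-4=4a$,
 \[ \left.\frac{d}{dt}\right|_{t=0}\sigma_2\,\dvol=\left(4\psi\sigma_2-\frac1a\lp T,\nabla^2\psi\rp\right)\dvol_g . \]
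 Because $T$ is divergence-free, it follows that
 \begin{equation}
  \label{eqn:first-variation}
  \mE_{\sigma_2}'(u)(v)=4a^3\int_{S^n}\frac vu\,\sigma_2\,\dvol_g .
 \end{equation}
 Differentiating this along the same path, with $v=\phi u$ held fixed, gives
 \[ \mE_{\sigma_2}''(u)(\phi u,\psi u)=\int_{S^n}\left[4a^2\lp T,d\phi\otimes d\psi\rp+12a^3\sigma_2\phi\psi\right]\dvol_g . \]

 Now take $\phi=x^i$ and $\psi=X_iu/u=aX_iw$, and sum over $i$. The second term drops out by~\eqref{eqn:cancel}. By~\eqref{eqn:coordinates} we have $d(X_iw)=\nabla_{g_0}^2w(X_i,\cdot)-x^i\,dw$, and so $\sum_i dx^i\otimes d(X_iw)=\nabla_{g_0}^2w$. Using~\eqref{eqn:hessian} and $\int\lp T,\nabla^2w\rp\dvol_g=0$, we obtain
 \begin{align*}
  \mM_{\mE_{\sigma_2}}(u) & =4a^3\int_{S^n}\lp T,\nabla_{g_0}^2w\rp\dvol_g \\
  & =4a^3\int_{S^n}\left[2T(\nabla w,\nabla w)-(n-1)\sigma_1\lv\nabla w\rv^2\right]\dvol_g .
 \end{align*}
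 Substituting $T=\sigma_1g-P$ completes the proof.
\end{proof}

\section{The second variation argument}
\label{sec:argument}

In this section $\mE$ is either a continuous quadratic form on $C^\infty(S^n)$ or the integral of a smooth function of a finite jet of $u>0$. In both cases the chain rule holds along smooth families of functions. We call $u\in\mV_p$ \emph{balanced} if $\int x^iu^p=0$ for all $0\leq i\leq n$.

\begin{prop}
 \label{prop:jacobi}
 Suppose that $\mE$ is conformally invariant with exponent $p$. If $u$ is a balanced local minimizer of $\mE\colon\mV_p\to\bR$, then $\mM_\mE(u)\geq0$.
\end{prop}

\begin{proof}
 Every $v$ with $\int u^{p-1}v=0$ is the velocity at $u$ of a curve in $\mV_p$, obtained by normalizing $u+tv$. The first- and second-order conditions for a minimum therefore give a $\lambda\in\bR$ such that $\mF(f):=\mE(f)-\lambda\int f^p$ satisfies $\mF'(u)=0$ and such that $Q:=\mF''(u)$ is nonnegative on these $v$. Since $u$ is balanced, $Q(x^iu,x^iu)\geq0$.

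 The functional $\mF$ is conformally invariant, so $\mF'(u_\Phi)=0$ for all $\Phi\in\Conf(S^n)$. Differentiating this along the flow of $X_i$ and using~\eqref{eqn:generator} shows that $X_iu-\frac npx^iu$ lies in the kernel of $Q$. Therefore
 \[ 0\leq\frac np\,Q(x^iu,x^iu)=Q(x^iu,X_iu)=\mE''(u)(x^iu,X_iu)-\lambda p(p-1)\int_{S^n}u^{p-1}x^iX_iu . \]
 Sum over $i$. The last term disappears by~\eqref{eqn:cancel}.
\end{proof}

The balancing hypothesis can always be arranged. We include a proof of this classical fact for completeness.

\begin{lem}
 \label{lem:balanced}
 For each $u\in\mV_p$ there is a $\Phi\in\Conf(S^n)$ such that $u_\Phi$ is balanced.
\end{lem}

\begin{proof}
 By~\eqref{eqn:jacobian}, the quantity $H(\Psi):=\int u^p\log\lv J_\Psi\rv$ is the continuous function
 \[ \frac{n\omega_n}{2}\log(1-\lv\xi\rv^2)-n\int_{S^n}u^p\log(1+\xi\cdot\zeta) \]
 of $\xi\in B^{n+1}$. The integral is bounded uniformly in $\xi$, because $u$ is bounded and $\frac12\bigl(1+\frac{\xi}{\lv\xi\rv}\cdot\zeta\bigr)\leq1+\xi\cdot\zeta\leq2$. Hence $H\to-\infty$ as $\lv\xi\rv\to1$, and $H$ attains its maximum at some $\Psi$. With $\Phi_t$ the flow of $X_i$, equation~\eqref{eqn:generator} gives
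 \[ 0=\left.\frac{d}{dt}\right|_{t=0}H(\Phi_t\circ\Psi)=-n\int_{S^n}(x^i\circ\Psi)\,u^p=-n\int_{S^n}x^i(u_{\Psi^{-1}})^p . \qedhere \]
\end{proof}

If $u$ is a local minimizer of a conformally invariant functional on $\mV_p$, then so is $u_\Phi$. If moreover $u_\Phi$ is constant, then $u_\Phi=1$, and so $u=\lv J_{\Phi^{-1}}\rv^{1/p}$. By~\eqref{eqn:jacobian}, this is the form asserted in Theorems~\ref{thm:gjms} and~\ref{thm:sigma2}. In view of Lemma~\ref{lem:balanced} and Proposition~\ref{prop:jacobi}, it remains to show in each case that a local minimizer with $\mM_\mE(u)\geq0$ is constant.

\begin{proof}[Proof of Theorem~\ref{thm:gjms}]
 The constants in~\eqref{eqn:gjms} are positive because $k<\frac n2$. Thus $L_{2k}=F(-\Delta)$ for a polynomial $F$ that is strictly increasing on $[0,\infty)$. Since
 \[ \mM_{\mE_{2k}}(u)=2\sum_{i=0}^n\int_{S^n}(X_iu)\,L_{2k}(x^iu) , \]
 Theorem~\ref{thm:monotone} shows that $\mM_{\mE_{2k}}(u)\geq0$ only if $u$ is constant.
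\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sigma2}]
 Let $u=e^{aw}$ be a local minimizer with $\mM_{\mE_{\sigma_2}}(u)\geq0$, and let $g=e^{2w}g_0$. Since $\dvol_g=u^p\dvol_{g_0}$, equation~\eqref{eqn:first-variation} shows that $\sigma_2^g$ is constant. At a maximum point of $w$, equation~\eqref{eqn:schouten} gives $P^g\geq\frac12g_0$, so $\sigma_1$ and $\sigma_2$ are positive there. Hence $\sigma_1^2-\lv P\rv^2=2\sigma_2>0$ everywhere, and $\sigma_1>\lv P\rv$ because $S^n$ is connected. As $n\geq5$, the integrand in Theorem~\ref{thm:mixed-sigma2} is at least $2(\sigma_1-\lv P\rv)\lv\nabla w\rv^2$. Therefore $w$ is constant.
\end{proof}

\begin{remark}
 The proof of Theorem~\ref{thm:gjms} applies unchanged to all real $k\in(0,\frac n2)$. In that case the conformally covariant operator is~\cite{Beckner1993,Branson1995}
 \[ L_{2k}=\frac{\Gamma\bigl(A+\frac12+k\bigr)}{\Gamma\bigl(A+\frac12-k\bigr)}, \qquad A=\sqrt{-\Delta+\tfrac{(n-1)^2}{4}} , \]
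 which is a strictly increasing function of $-\Delta$ because $\log\Gamma$ is strictly convex.
\end{remark}

\end{document}
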